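\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}.}

\begin{document}
\title{The normal form theorem around Poisson transversals at optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact regularity under which the Frejlich--M\u{a}rcu\c{t} normal form theorem holds. A Poisson structure with an Osgood modulus of continuity is isomorphic to its local model around any Poisson transversal, by a homeomorphism which is a $C^1$ symplectomorphism on every leaf. This fails for every other modulus. From Lipschitz regularity upwards, the isomorphism can be taken as regular as the Poisson structure, and in general no better. As an application, we obtain Weinstein's splitting theorem, equivariantly and with no loss of derivatives.
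\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the regularity of normal forms around \emph{Poisson transversals}, the embedded submanifolds $X$ of a Poisson manifold $(M,\pi)$ for which
\[TX\oplus\pi^\sharp(N^*X)=TM|_X.\]
Along such a submanifold, $\pi$ is the sum of a Poisson structure $\pi_X$ on $X$ and a nondegenerate form $w_X$ on $N^*X$. Let $p:E\to X$ be a vector bundle with a symplectic form $\sigma$, isomorphic to $(N^*X,-w_X)$, and let $\ts$ be a closed 2-form on $E$ which equals $\sigma$ along $X$. Pulling back $\pi_X$ by $p$ and adding $\ts$ to the leafwise forms gives a Poisson structure $\pi(\ts)$ near $X$, the \emph{local model}. Frejlich and M\u{a}rcu\c{t} \cite{FM} proved that $\pi$ is isomorphic to $\pi(\ts)$ around $X$. Their theorem has since been extended to Dirac structures, to other submanifolds and to other geometries \cite{BLM,FM2,BBLM,Geu}.

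These results are stated for $C^\infty$ structures, although neither the hypothesis nor the model involves a derivative of $\pi$. The proof in \cite{FM} does involve one. If $\pi$ is $C^k$, the form $\ts$ it produces is only $C^{k-1}$, and passing to a prescribed model requires the flow of a $C^{k-1}$ vector field. We show that this loss can be avoided, and we determine how rough $\pi$ may be.

Manifolds, submanifolds, bundles and the forms $\sigma,\ts$ will be smooth. A \emph{modulus} is a continuous increasing function $\mu$ with $\mu(0)=0$, such that $\mu(t)/t$ is nonincreasing and $\mu(t)=O(t^\alpha)$ at $0$ for some $\alpha>1/2$. The last condition gives a meaning to the Jacobi identity, in the sense of distributions. A tensor is of class $C^\mu$ if locally it has a multiple of $\mu$ as modulus of continuity. The modulus is \emph{Osgood} if
\[\int_0^1\frac{dt}{\mu(t)}=\infty.\]
Examples are $t$, $t\log\frac1t$ and $t\log\frac1t\log\log\frac1t$, for small $t$. We also use the local H\"older classes $C^{k,\nu}$, with $0\le k\le\infty$ and $0\le \nu\le1$, where $C^{k,0}=C^k$ and $C^{0,1}$ means Lipschitz.

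\begin{theorem1}
Let $X$ be a Poisson transversal of $(M,\pi)$, with local model $\pi(\ts)$.
\begin{enumerate}[(a)]
\item If $\pi$ is of class $C^\mu$ and $\mu$ is Osgood, there is a homeomorphism between neighborhoods of $X$, equal to the identity on $X$, which maps each leaf of $\pi(\ts)$ onto a leaf of $\pi$ by a $C^1$ symplectomorphism.
\item If $\pi$ is of class $C^{k,\nu}$ with $k+\nu\ge1$, there is a Poisson isomorphism $\Phi$ between neighborhoods of $X$ in the model and in $M$, equal to the identity on $X$, with $\Phi$ and $\Phi^{-1}$ of class $C^{k,\nu}$.
\item Both statements are optimal. Part (a) fails for every modulus which is not Osgood, and in (b) the class of $\Phi$ and $\Phi^{-1}$ cannot be replaced by a smaller H\"older class.
\end{enumerate}
\end{theorem1}

In the Lipschitz case, (b) means that $\Phi$ preserves brackets almost everywhere. The case $k=\infty$ is the theorem of \cite{FM}. The detailed version, in Section \ref{sec:normal}, covers all submanifolds transverse to the leaves.

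The closest earlier results in low regularity concern foliations alone or symplectic forms alone. The Frobenius theorem was proved for Lipschitz distributions by Simi\'c \cite{Sim} and Rampazzo \cite{Ram}, and for log-Lipschitz ones by Yao \cite{Yao}. Singular Lipschitz distributions are treated in \cite{MM}. Bandyopadhyay and Dacorogna \cite{BD} proved Darboux's theorem with optimal H\"older regularity. One cannot obtain Theorem 1 by applying these results in succession, since the leaves vary in dimension and a chart adapted to them may be merely continuous.

The proof has two parts. First, we join $\pi$ to its model by a path whose generating vector field is an \emph{algebraic} function of $\pi$. This gives (b). Transport along a family obtained by scaling is also the mechanism of \cite{BLM,BBLM}, and the point here is to avoid differentiating $\pi$. Below Lipschitz regularity, the flow of the generator need not be differentiable, even along a leaf. The second and longer part corrects the generator by Hamiltonian vector fields, one rank at a time. It uses a mollification scale as the time in a Moser argument, an idea which goes back to work on the Jacobian equation \cite{RY,ASV}.

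Two refinements are not addressed. For Lipschitz $\pi$, we do not prove that one map satisfies both (a) and (b). Nor do we prove that the map in (b) can gain a derivative along the leaves, as Darboux charts do \cite{BD}.

As an application, we extend Weinstein's splitting theorem \cite{Wein83} and its equivariant version \cite{MZ,FM}.

\begin{theorem2}
Let $\pi$ be a Poisson structure of class $C^{k,\nu}$, $k+\nu\ge1$, invariant under a smooth action of a compact Lie group $G$ with a fixed point $x$. There are $C^{k,\nu}$ coordinates centered at $x$ in which
\[\pi=\sum_{i}\frac{\partial}{\partial q_i}\wedge\frac{\partial}{\partial p_i}+\frac12\sum_{j,l}\varpi_{jl}(y)\frac{\partial}{\partial y_j}\wedge\frac{\partial}{\partial y_l},\qquad \varpi\in C^{k,\nu},\quad\varpi(0)=0,\]
and $G$ acts linearly, preserving the two factors. For trivial $G$ and $\pi\in C^\mu$ with $\mu$ Osgood, the splitting holds with $\varpi\in C^\mu$, in the sense of Theorem 1(a).
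\end{theorem2}

\section{Some basic properties of rough Poisson structures}

Fix a modulus $\mu$ and $\alpha\in(\frac12,1)$ with $\mu(t)=O(t^\alpha)$. We may normalize $\mu(t)=t$ for $t\ge1$. Put
\[\Lambda(t):=\mu(t)/t,\qquad\theta:=2\alpha-1.\]
Then $\Lambda\ge1$ is nonincreasing, and $\mu(\delta)\Lambda(\delta)\lesssim\delta^\theta$ for $\delta\le 1$. Here $\lesssim$ denotes an inequality up to a locally uniform constant. We fix an even mollifier $\rho$ supported in the unit ball, with rescalings $\rho_\delta$. Recall that Osgood vector fields have unique integral curves, and that a continuous vector field with unique integral curves has a continuous flow \cite[Chs.~III, V]{Har}.

For a smooth bivector $b$, write $X_f=b^\sharp df=\{f,\cdot\}$, and let $J_b(df,dg,dh)$ be the cyclic sum of $\{f,\{g,h\}\}$. Then
\begin{equation}\label{eq:jac}
L_{X_f}b=J_b(df,\cdot,\cdot),\qquad [X_f,X_g]=X_{\{f,g\}}+J_b(df,dg,\cdot).
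\end{equation}
For every exponent $\alpha'>\frac12$, the product $(f,g)\mapsto f\partial_ig$ extends to a continuous bilinear map from $C^{0,\alpha'}\times C^{0,\alpha'}$ to distributions (see \cite[\S2]{Yao}). So $J_\pi$ is defined for $\pi\in C^\mu$, and $\pi$ is called \textbf{Poisson} if $J_\pi=0$. The following criterion is in the spirit of \cite{LTW,Yao}.

\begin{lemma}\label{lem:reg}
A bivector $\pi\in C^\mu$ is Poisson if and only if locally there are smooth bivectors $\pi_\delta$, for small $\delta>0$, with
\begin{equation}\label{eq:reg}
|\pi_\delta-\pi|\lesssim\mu(\delta),\qquad|\nabla\pi_\delta|\lesssim\Lambda(\delta),\qquad|J_{\pi_\delta}|\lesssim\delta^\theta.
\end{equation}
In that case one may take $\pi_\delta=\rho_\delta*\pi$.
\end{lemma}
\begin{proof}
The first two bounds hold for $\rho_\delta*\pi$. For $f,g\in C^{0,\alpha}$, put $\tilde f(z)=f(x+\delta z)-(\rho_\delta*f)(x)$ and $\tilde g(z)=g(x+\delta z)-g(x)$. These have $C^{0,\alpha}$-norm $O(\delta^\alpha)$ on $|z|\le2$. Hence, at $x$,
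\[\rho_\delta*(f\partial_ig)-(\rho_\delta*f)\,\partial_i(\rho_\delta*g)=\delta^{-1}\langle\tilde f\partial_i\tilde g,\rho\rangle=O(\delta^\theta).\]
This gives the third bound when $J_\pi=0$. Conversely, the first two bounds imply that $\pi_\delta$ is bounded in $C^{0,\alpha}$. So it converges to $\pi$ in $C^{0,\alpha'}$ for $\frac12<\alpha'<\alpha$, and $J_\pi=\lim J_{\pi_\delta}=0$.
\end{proof}

\subsubsection*{Pullbacks}
Let $f:M'\to M$ be a smooth map and $B$ a smooth closed 2-form on $M'$. We call $(f,B)$ \textbf{nondegenerate} at $y\in M'$ if
\[A_y:T_yM'\oplus T^*_{f(y)}M\to T_y^*M'\oplus T_{f(y)}M,\quad (v,\xi)\mapsto(f^*\xi+\iota_vB,\ f_*v-\pi^\sharp\xi)\]
is invertible. This is an open condition. It says that $f$ is transverse to $\im\pi^\sharp$, and that the pullback of the graph of $\pi$, gauge transformed by $B$, is the graph of a bivector $\pi(f,B)$. Explicitly, $\pi(f,B)^\sharp\eta=v$, where $A_y(v,\xi)=(\eta,0)$.

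\begin{lemma}\label{lem:pull}
If $\pi$ is Poisson of class $C^\mu$, or $C^{k,\nu}$ with $k+\nu\geq1$, then so is $\pi(f,B)$.
\end{lemma}
\begin{proof}
The value of $\pi(f,B)$ at $y$ is a smooth function of $y$ and $\pi_{f(y)}$. So the class is preserved, and $\pi_\delta(f,B)$ satisfies the first two bounds in \eqref{eq:reg}.

For smooth $b$, the tensor $J_b$ is the Courant tensor $\langle[\![\cdot,\cdot]\!],\cdot\rangle$ of the graph of $b$. This tensor is unchanged by closed gauge transformations. It is also natural under transverse pullbacks: it suffices to check this for embeddings and submersions, where elements extend to related sections, and these have related brackets. Thus
\[J_{b(f,B)}(\eta_1,\eta_2,\eta_3)=J_b(\xi_1,\xi_2,\xi_3),\qquad\text{where }A_y(v_i,\xi_i)=(\eta_i,0).\]
Taking $b=\pi_\delta$ gives the third bound, and Lemma \ref{lem:reg} applies.
\end{proof}

For instance, if $i:X\to M$ is a Poisson transversal, then $\pi_X=\pi(i,0)$ is Poisson and as regular as $\pi$.

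\subsubsection*{Symplectic leaves}
In the rest of this section, $\pi\in C^\mu$ is Poisson and $\mu$ is Osgood. A \emph{cotangent path} is a Lipschitz path with $\dot c=\pi^\sharp\xi(t)$, where $\xi$ is bounded and measurable.

\begin{lemma}\label{lem:rank}
The rank of $\pi$ is constant along cotangent paths.
\end{lemma}
\begin{proof}
In a chart, consider the matrix $m(t)=\pi_\delta(c(t))$. We have $\dot c=\sum\xi_i\pi_\delta^\sharp dx_i+O(\mu(\delta))$. So \eqref{eq:jac} and \eqref{eq:reg} give
\[\dot m=Am+mA^T+O(\delta^\theta),\qquad |A|\lesssim\Lambda(\delta).\]
The $j$-th largest singular value $\varsigma_j$ is a 1-Lipschitz function of the matrix, and $\varsigma_j(gmg^T)\le|g|^2\varsigma_j(m)$. Therefore $|\frac{d}{dt}\varsigma_j(m)|\lesssim\Lambda(\delta)\varsigma_j(m)+\delta^\theta$ almost everywhere.

Suppose that $\varsigma_j(\pi(c))$ crosses the interval $[\varepsilon,2\varepsilon]$, with $\varepsilon$ small, and take $\delta=\varepsilon^{2/\theta}$. Then $|m-\pi(c)|\lesssim\varepsilon^2$, so $\varsigma_j(m)$ changes by at least $\varepsilon/2$, at speed $\lesssim\varepsilon\Lambda(\delta)$. The crossing thus takes time $\gtrsim1/\Lambda(\varepsilon^{2/\theta})$. By the Osgood condition and the integral test, these times have infinite sum over $\varepsilon=2^{-l}$. So $\varsigma_j(\pi(c))$ cannot take both zero and nonzero values.
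\end{proof}

\begin{lemma}\label{lem:plaques}
Let $\pi$ have rank $2n$ at $x_0$, and let $Z$ be the set of points of rank $2n$. Let $(u,y)$, $u\in\R^{2n}$, be coordinates centered at $x_0$, with $du$ injective on $\im\pi^\sharp_{x_0}$. There is a closed cube $D$ around $0$ such that every $z\in Z$ near $x_0$ lies on a unique \emph{plaque}, i.e.\ a $C^1$ graph over $D$ whose tangent spaces are $\im\pi^\sharp$. Moreover:
\begin{enumerate}
\item the plaques depend continuously on $z$ and are bounded in $C^{1,\alpha}$;
\item a cotangent path in the chart, lying over $D$, stays in any plaque it meets;
\item the 2-form $\omega$ on a plaque given by $\iota_{\pi^\sharp\xi}\,\omega=\xi$ is weakly closed. Its coefficients are bounded in $C^{0,\alpha}$ and depend continuously on $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $x_0$, the matrix $\{u_i,u_j\}$ has an inverse $\omega_{ij}$. The $C^\mu$ vector fields $h_i=\sum_k\omega_{ik}\pi^\sharp du_k$ satisfy $h_i(u_j)=\delta_{ij}$ and span $\im\pi^\sharp$ on $Z$. Their flows preserve $Z$, by Lemma \ref{lem:rank}. Define $\omega^\delta_{ij}$ and $h_i^\delta$ in the same way from $\pi_\delta$.

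\step{Step 1: brackets} By \eqref{eq:jac}, $[h_i^\delta,h_j^\delta]=\pi_\delta^\sharp\zeta+O(\delta^\theta)$ with $|\zeta|\lesssim\Lambda(\delta)$. At distance $O(\delta)$ from a point $z\in Z$, we may replace $\pi_\delta^\sharp\zeta$ by $\pi_z^\sharp\zeta$ at the cost of $O(\delta^\theta)$. The bracket has no $u$-components, while $\pi_z^\sharp\zeta$ is bounded by a multiple of its $u$-components. Hence $[h_i^\delta,h_j^\delta]=O(\delta^\theta)$ at distance $O(\delta)$ from $Z$.

\step{Step 2: small squares} Let $\phi,\chi$ be the flows of $h_i,h_j$. Let $C_0$ bound all $|h_k|$ near $x_0$, fix a small $r$, and put
\[\Delta(\ell):=\sup\big\{|\phi^a\chi^bz-\chi^b\phi^az|\ :\ |a|,|b|\le\ell,\ z\in Z,\ |z|\le r-2C_0\ell\big\}.\]
Take $\delta=\ell^{1/(1-\alpha)}$, so that $\ell\Lambda(\delta)\lesssim1$ and $\ell\mu(\delta)\lesssim\delta$. By Gronwall's inequality, for times up to $\ell$ the flows of $h_i^\delta,h_j^\delta$ have bounded derivatives and stay within $O(\delta)$ of $\phi,\chi$. Their commutation defect at $z$ is a double integral of $[h_i^\delta,h_j^\delta]$, evaluated at the points $\phi_\delta^{a'}\chi_\delta^{b'}z$ and transported by these flows. Step 1 gives
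\[\Delta(\ell)\lesssim\ell^2\delta^\theta+\delta=o(\ell^2).\]

\step{Step 3: the flows commute on $Z$} Let $\Gamma_t$ be the flow of $\dot x=C\mu(x)$, where $C\mu$ is a modulus of continuity of $h_i$ and $h_j$. Four transpositions turn the word $\phi\phi\chi\chi$ into $\chi\chi\phi\phi$. Each takes place at a point of $Z$ and is followed by at most two letters. Hence $\Delta(2\ell)\le4\Gamma_{2\ell}(\Delta(\ell))$.

The function $x(t)=\Gamma_t(\Delta(\ell))/\ell^2$ satisfies $\dot x=Cx\Lambda(\ell^2x)$. Choose $\epsilon>0$ with $\beta:=1-(2+\epsilon)(1-\alpha)>0$, and put $K=1+2/\epsilon$. Since $\ell^2x\ge\min(\ell^{2+\epsilon},x^K)$, we get $\dot x\lesssim\ell^{\beta-1}x\Lambda(x^K)$. Therefore
\[I\Big(\frac{\Delta(2\ell)}{(2\ell)^2}\Big)\ge I\Big(\frac{\Delta(\ell)}{\ell^2}\Big)-O(\ell^\beta),\qquad I(x):=\int_x^1\frac{dw}{w\Lambda(w^K)}.\]
The Osgood condition says that $I(0)=\infty$. Summing over dyadic $\ell$ and using Step 2, we find that $\Delta(\ell)=0$ for small $\ell$.

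\step{Step 4: plaques} Composing the flows of $h_1,\dots,h_{2n}$, starting at $z$, gives a graph in $Z$ whose partial derivatives are the $h_i$. This is a plaque, and (1) holds. A cotangent path in $Z$ solves $\dot c=\sum\dot u_i(t)h_i(c)$. Osgood uniqueness for this equation gives (2) and the uniqueness of plaques.

Finally, $\omega$ is the uniform limit of the restrictions of $\omega^\delta=\frac12\sum\omega^\delta_{ij}du_i\wedge du_j$. Differentiating the inverse matrix gives
\[d\omega^\delta(h_i^\delta,h_j^\delta,h_k^\delta)=\sum_{a,b,c}\omega^\delta_{ia}\omega^\delta_{jb}\omega^\delta_{kc}\,J_{\pi_\delta}(du_a,du_b,du_c)=O(\delta^\theta).\]
Replacing $h^\delta$ by $h$ costs $O(\mu(\delta)\Lambda(\delta))$. So $d\omega^\delta\to0$ uniformly on the plaque, which proves (3).
\end{proof}

As usual, the plaques glue to a partition of $M$ into immersed submanifolds, the \textbf{symplectic leaves} of $\pi$.

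\section{The local model}

An embedded submanifold $i:X\to M$ is a \textbf{transversal} if $TX+\im\pi^\sharp=TM|_X$. Let $p:E\to X$ be a vector bundle, and let $\kappa_s:E\to E$ be multiplication by $s$.

\begin{definition}
An \textbf{admissible pair} $(\psi,\ts)$ consists of a smooth open embedding $\psi$ into $M$ and a smooth closed 2-form $\ts$, both defined near $X$ in $E$, such that $\psi|_X=i$, $i^*\ts=0$, and
\[(\psi\circ\kappa_s,\ \ts-\kappa_s^*\ts)\]
is nondegenerate along $X$ for all $s\in[0,1]$. The corresponding \textbf{local model} is $\pi(\ts):=\pi(i\circ p,\ts)$.
\end{definition}

The model is the bivector induced at $s=0$, so it is Poisson near $X$ and as regular as $\pi$. It depends only on $\ts$ and $\pi|_X$. For a Poisson transversal, it is the model of \cite{FM} described in the Introduction.

Nondegeneracy at $x\in X$ involves only $\pi_x$, $d_x\psi$ and $\ts_x$. Here is a sufficient condition.

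\begin{lemma}\label{lem:linear}
Let $T=T_0\oplus E_0$ be a vector space, $\pi\in\bigwedge^2T$ and $\beta\in\bigwedge^2T^*$. Suppose that $\pi^\sharp\iota_n\beta=n$ for all $n\in E_0$. Put $k_s=\id\oplus\, s\id$. Then $(k_s,\beta-k_s^*\beta)$ is nondegenerate for every $s$.
\end{lemma}
\begin{proof}
Let $(v,\xi)$ lie in the kernel of $A$, and put $\eta=\xi-\iota_{k_sv}\beta$. Then $k_sv=\pi^\sharp\xi$ and $k_s^*\eta+\iota_v\beta=0$. For $n\in E_0$,
\[\xi(n)=\xi(\pi^\sharp\iota_n\beta)=-\beta(n,\pi^\sharp\xi)=\beta(k_sv,n).\]
So $\eta$ vanishes on $E_0$, and $k_s^*\eta=\eta$. Thus $\xi=-\iota_{v-k_sv}\beta$. Since $v-k_sv\in E_0$, applying $\pi^\sharp$ gives $k_sv=k_sv-v$. Hence $v=0$ and $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:adm}
Every transversal has an admissible pair, which can be chosen knowing only $\pi|_X$. If $X$ is a Poisson transversal, we may prescribe any smooth symplectic vector bundle $(E,\sigma)$ continuously isomorphic to $(N^*X,-w_X)$, and any smooth closed extension $\ts$ of $\sigma$.
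\end{lemma}
\begin{proof}
Let $E$ be the normal bundle. Choose a continuous bundle map $j:E\to T^*M|_X$ such that $\pi^\sharp j$ is a splitting of $TM|_X\to E$. Put $\Psi=\id\oplus\,\pi^\sharp j:TE|_X\to TM|_X$. Define a 2-form $\beta$ on $TE|_X$ by $\beta|_{TX}=0$ and $\iota_n\beta=\Psi^*j(n)$ for $n\in E$. This is consistent because $\pi$ is skew. After identifying tangent spaces by $\Psi$, Lemma \ref{lem:linear} applies at every point.

Nondegeneracy for all $s\in[0,1]$ is an open condition. So we can replace $\Psi$ and $\beta$ by smooth approximations with the same restrictions to $TX$. Now take a tubular neighborhood $\psi$ with $d\psi|_X=\Psi$, and a closed form $\ts$ with $\ts|_X=\beta$ (the Extension Theorem in \cite{Wein77}).

For a Poisson transversal, let $j:(E,\sigma)\to(N^*X,-w_X)$ be the given isomorphism. Then $\beta=\sigma$ is already smooth, and only $\Psi$ needs to be approximated.
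\end{proof}

Bundles $(E,\sigma)$ as in the lemma exist: approximate $-w_X$ by a smooth form.

We will compare $\pi$ with its model using the following notion. Let $\cO\subset E\times\R$ be open, let $s$ be the coordinate on $\R$, and put $\hX=\cO\cap(X\times\R)$.

\begin{definition}
A \textbf{concordance} on $\cO$ is a bivector $P$ and a vector field $W$, both of class $C^\mu$, such that:
\begin{enumerate}
\item $P^\sharp ds=0$, $W(s)=1$, and $\Pi:=P+\partial_\tau\wedge W$ is Poisson on $\cO\times\R_\tau$;
\item $\hX$ is transverse to $\im P^\sharp$, and near each point of $\hX$ we have $W=\partial_s+\sum_le_lV^l$, where the $e_l$ are linear fibre coordinates on $E$ and $V^l\in C^\mu$.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:reg}, $P$ restricts to a Poisson structure $\pi_s$ on each level set of $s$. If $F$ is a smooth function on $\cO$ vanishing near $\hX$, then $(P,W+P^\sharp dF)$ is again a concordance, as one sees by changing the coordinate $\tau$ to $\tau+F$.

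\begin{lemma}[Moser Lemma]\label{lem:moser}
Let $(P,W)$ be a concordance on $\cO\supset X\times[0,1]$.
\begin{enumerate}[(a)]
\item If $\mu$ is Osgood, then $\pi_0$ and $\pi_1$ are isomorphic around $X$ in the sense of Theorem 1(a).
\item If $P$ and $W$ are of class $C^{k,\nu}$ with $k+\nu\ge1$, the time-one flow of $W$ is an isomorphism in the sense of Theorem 1(b).
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of (b)]
Since $W=\partial_s$ on $\hX$, the time-one flow is defined near $X\times\{0\}$ and induces the identity on $X$. It is of class $C^{k,\nu}$, and so is its inverse.

To see that it is Poisson, it suffices to work in a chart and for a short time. The mollification of $\Pi$ has the form $P_\delta+\partial_\tau\wedge W_\delta$, and $W_\delta$ is the Hamiltonian vector field of $\tau$. By \eqref{eq:jac} and \eqref{eq:reg}, $L_{W_\delta}P_\delta=O(\delta^\theta)$. The flows $\phi_\delta$ of $W_\delta$ have uniformly bounded derivatives, and converge uniformly to the flow $\phi$ of $W$. So on each level set of $s$, their components satisfy
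\[P_\delta(d\phi_\delta^a,d\phi_\delta^b)=P_\delta^{ab}\circ\phi_\delta+O(\delta^\theta).\]
The forms $d\phi_\delta^a\wedge d\phi_\delta^b=d(\phi_\delta^a\,d\phi_\delta^b)$ converge weak-$*$ in $L^\infty$ to $d\phi^a\wedge d\phi^b$. Hence $P(d\phi^a,d\phi^b)=P^{ab}\circ\phi$ almost everywhere on the level set, and everywhere if $k\ge1$.
\end{proof}

\section{Smoothing along the leaves}

In this section we prove part (a) of the Moser Lemma. Let $(P,W)$ be a concordance, with $\mu$ Osgood.

The leaves of $\Pi$ have the form $\cS\times\R$, where $\cS\subset\cO$ is tangent to $\im P^\sharp\oplus\R W$. We call $\cS$ a leaf of the concordance. Since $\Pi^\sharp ds=-\partial_\tau$ and $\Pi^\sharp d\tau=W$, the symplectic form on $\cS\times\R$ is
\[\Omega=\omega+ds\wedge d\tau,\]
where $\omega$ is a closed form on $\cS$ with kernel $\R W$. The level sets of $s$ in $(\cS,\omega)$ are locally the symplectic leaves of the $\pi_s$. We call a path \emph{tangential} if $\dot c=aW+P^\sharp\xi$ with $a,\xi$ bounded and measurable. Such a path is the projection of a cotangent path of $\Pi$, so it stays in a leaf.

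Let $Z$ be the closed set where the rank of $P$ is minimal. We first correct $W$ on $Z$, and then extend the correction.

\subsubsection*{The correction on the leaves of minimal rank}
Around $z\in Z$, choose coordinates $(u,y)$ on $E$ with $du$ an isomorphism on $\im P_z^\sharp$, and put $v=(u,s)$. If $z\in\hX$, transversality allows us to include the fibre coordinates $e$ among the $u$. Otherwise we take the chart disjoint from $\hX$, and all conditions involving $e$ below are to be omitted.

Lemma \ref{lem:plaques} gives a compact convex box $R=D\times Y$ around $z$, and a compact family of disjoint plaques in $R$. They are graphs over $v\in D$, indexed by $t\in T$, and their union $Z_T$ is a neighborhood of $z$ in $Z$. Choose a small closed parallelepiped $Q$ around $z$ whose faces are all transverse to $W$. We take $Q$ in the interior of $R$, with $Q\cap Z$ in the interior of $Z_T$ relative to $Z$.

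Fix a locally finite family of such boxes $R_k$, such that the interiors of the $Q_k$ cover $Z$. The \emph{cells}
\[C_k:=\operatorname{int}Q_k\setminus\bigcup\nolimits_{l<k}Q_l\]
are open and disjoint, and every point of $Z$ lies in a cell or on a face.

For a function $H$ on $Z_T$, write $\|H\|=\sup(|H|+|\partial_vH|)$. We call $H$ \emph{regular} if $H$ and $\partial_vH$ are continuous in $(v,t)$ and vanish on $e=0$.

\begin{lemma}\label{lem:stratum}
There are regular functions $H_k$, vanishing outside $C_k$ and with $\|H_k\|$ as small as prescribed, such that the following holds for $H=\sum H_k$. On every leaf in $Z$, the vector field $W+P^\sharp dH$ has unique integral curves, and its flow acts between the level sets of $s$ by $C^1$ symplectomorphisms.
\end{lemma}
\begin{proof}
In Steps 1 and 2 we work on a plaque of $R_k$, in the coordinates $v$. The constants are independent of the plaque.

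\step{Step 1: mollification inside a cell} Let $d_k$ be the distance in the chart to the complement of $C_k$, and put $\mathsf d=\min(d_k,|e|)$. This is a Lipschitz function of $v$. There are smooth functions $\chi_\delta$ of $v$, depending continuously on $\delta$ and $t$, with
\[\chi_\delta=0\text{ on }\{\mathsf d\le\sqrt\delta\},\qquad\chi_\delta=1\text{ on }\{\mathsf d\ge3\sqrt\delta\},\qquad|\nabla^j\chi_\delta|\lesssim\delta^{-j/2}.\]
To obtain them, mollify a fixed cutoff function of $\mathsf d/\sqrt\delta$ at a small multiple of the scale $\sqrt\delta$. Since $\omega$ is closed,
\[\partial_\delta(\rho_\delta*\omega)=d\gamma_\delta,\qquad\gamma_\delta(v):=-\int\rho(z)\,\iota_z\omega(v-\delta z)\,dz.\]
As $\rho$ is even and $\omega\in C^{0,\alpha}$, we have $|\nabla^j\gamma_\delta|\lesssim\delta^{\alpha-j}$. The same bounds hold for $\eta_\delta:=\chi_\delta\gamma_\delta$. For a small $\delta_0$, consider the closed forms
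\[\omega_\delta:=\omega+\int_0^\delta d\eta_r\,dr,\qquad 0\le\delta\le\delta_0.\]
They satisfy $|\omega_\delta-\omega|\lesssim\min(\delta,\mathsf d^2)^\alpha$. Fix a point with $\mathsf d>0$, and let $r_0=\min(\delta,\mathsf d^2/10)$ at that point. Near it,
\begin{equation}\label{eq:omega}
\omega_\delta=\rho_{r_0}*\omega+\int_{r_0}^\delta d\eta_r\,dr.
\end{equation}
So for $\delta>0$, the form $\omega_\delta$ is smooth on $\{\mathsf d>0\}$, and $|\nabla\omega_\delta|\lesssim r_0^{\alpha-1}$.

For small $\delta_0$, the forms $\Omega_\delta=\omega_\delta+ds\wedge d\tau$ are nondegenerate. Define $Y_\delta$ by $\iota_{Y_\delta}\Omega_\delta=-\eta_\delta$. This vector field is independent of $\tau$, and $Y_\delta(s)=0$. It is smooth for $\delta>0$ and vanishes near $\{\mathsf d=0\}$. On its support $r_0\ge\delta/10$, so
\[|Y_\delta|\lesssim\delta^\alpha,\qquad|\nabla Y_\delta|\lesssim\delta^{\alpha-1}.\]
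The last bound is integrable. Hence the flow of $Y_\delta$ from $0$ to $\delta_0$ is a $C^1$ diffeomorphism, of the form
\[(v,\tau)\mapsto(G(v),\tau+H_k(v)),\qquad s\circ G=s.\]
It is the identity to first order on $\{\mathsf d=0\}$, and $\|H_k\|\lesssim\delta_0^\alpha$. By dominated convergence, it depends continuously on $t$ in the $C^1$ topology. So $H_k$ is regular.

Moser's computation, valid on $\{\mathsf d>0\}$ and trivial on $\{\mathsf d=0\}$, shows that this flow pulls $\Omega_{\delta_0}$ back to $\Omega$. Put $\omega^\flat=\omega_{\delta_0}$, and let $W^\flat$ span its kernel, with $W^\flat(s)=1$. Then
\begin{equation}\label{eq:conj}
G^*\omega^\flat=\omega-ds\wedge dH_k,\qquad G_*(W+P^\sharp dH_k)=W^\flat.
\end{equation}
The second identity follows by comparing the Hamiltonian vector fields of $\tau+H_k$ for $\Omega$ and of $\tau$ for $\Omega_{\delta_0}$.

\step{Step 2: a gradient estimate} We claim that, with constants now depending on $\delta_0$,
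\begin{equation}\label{eq:grad}
W^\flat\text{ is }C^1\text{ on }C_k,\qquad|\nabla W^\flat|\lesssim d_k^{\,2\alpha-2}.
\end{equation}
By \eqref{eq:omega}, $|\nabla\omega^\flat|\lesssim\mathsf d^{2\alpha-2}$. This proves the claim if the chart misses $\hX$.

Otherwise, put $\beta=\iota_{\partial_s}\omega$ and $\beta^\flat=\iota_{\partial_s}\omega^\flat$. Since $\iota_W\omega=0$, condition (2) for a concordance gives $\beta=\sum e_l\beta^l$ with $\beta^l\in C^{0,\alpha}$. For $r\lesssim|e|$, on a ball of radius $r$ the form $\beta$ differs by $O(|e|r^\alpha)$ from the affine form obtained by freezing the $\beta^l$ at the center. Convolution with $\rho_r$ fixes affine forms, so
\[\nabla(\rho_r*\beta)=\sum de_l\otimes\beta^l+O(|e|r^{\alpha-1}),\qquad|\nabla^j\partial_r(\rho_r*\beta)|\lesssim|e|r^{\alpha-1-j}.\]
In \eqref{eq:omega}, only scales $r$ comparable to $\mathsf d^2$ contribute, and
\[\iota_{\partial_s}d\eta_r=\chi_r\,\partial_r(\rho_r*\beta)+\iota_{\partial_s}(d\chi_r\wedge\gamma_r).\]
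The gradient of this expression is $O(|e|r^{\alpha-2}+r^{\alpha-3/2})$. Since $\mathsf d\le|e|$, we obtain
\[\nabla\beta^\flat=\sum de_l\otimes\beta^l+O(|e|\,\mathsf d^{2\alpha-2}),\qquad|\beta^\flat|\lesssim|e|+\mathsf d^{2\alpha}\lesssim|e|.\]
Now $W^\flat-\partial_s$ is obtained by applying to $-\beta^\flat$ the inverse of $\omega^\flat$ on the level sets of $s$. So $\nabla W^\flat$ is the sum of a continuous term and a term $O(|e|\mathsf d^{2\alpha-2})$. The latter is $O(d_k^{2\alpha-2})$. Near a point of $C_k\cap\{e=0\}$, it is $O(|e|^\theta)$ and tends to zero. This proves \eqref{eq:grad}.

\step{Step 3: crossing the faces} On a leaf $\cS\subset Z$, the constructions in the different cells glue to a $C^1$ diffeomorphism $G$, a continuous closed form $\omega^\flat$ and a continuous vector field $W^\flat$. We show that $W^\flat$ has unique integral curves and a $C^1$ flow. Inside the cells, this follows from \eqref{eq:grad}.

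Let $x_0\in\cS$ lie in no cell, so that $W^\flat=W$ at $x_0$. Near $x_0$, the faces lie in finitely many smooth hypersurfaces $\{w_i=0\}$, with $W^\flat(w_i)\neq0$. Each adjacent cell provides coordinates on $\cS$ around $x_0$. After affine changes preserving $s$, we may assume that the transition maps between these coordinates have derivative the identity at $x_0$. Below, $o(1)$ refers to shrinking a neighborhood of $x_0$.

Let $x(s)$ and $x'(s)$ be integral curves in this neighborhood, defined on a common compact interval, and put $\Delta=\sup|x-x'|$. By transversality, $|w_i(x(s))|\gtrsim|s-s_i|$ for some $s_i$. Fix a large constant $C$, and divide the interval into boundedly many pieces of two kinds.

On a piece where $|s-s_i|\ge C\Delta$ for all $i$, the curve $x$ stays in one cell $C_k$. In the coordinates of that cell, the segment from $x(s)$ to $x'(s)$ also lies in $C_k$, and on it $d_k\gtrsim\min_i|s-s_i|$. By \eqref{eq:grad},
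\[\Big|\frac{d}{ds}(x-x')\Big|\lesssim\Delta\sum_i|s-s_i|^{2\alpha-2}.\]
Since $2\alpha-2>-1$, the vector $x-x'$ changes by $o(1)\Delta$ on this piece.

The remaining pieces have length $O(\Delta)$. On them the change is $o(1)\Delta$ as well, because $W^\flat$ is continuous. Each change of coordinates also costs $o(1)\Delta$. Altogether,
\[|(x-x')(s)-(x-x')(s')|\le o(1)\Delta\qquad\text{for all }s,s'.\]
So integral curves are unique, and near $x_0$ the flow between two level sets differs from the identity by a map with Lipschitz constant $o(1)$.

An integral curve leaves the cells only at isolated times. Consider the flow across one such time $s_0$, and factor it at $s_0-h$ and $s_0+h$. Near the curve, the outer factors are $C^1$, with derivatives bounded independently of $h$. The middle factor is as close to the identity as we like, in the Lipschitz seminorm, when $h$ is small. The same holds if the flow starts or ends at $s_0$. So for every $\epsilon>0$, near the starting point the flow is within $\epsilon$ of a linear map in the Lipschitz seminorm. Thus it is strictly differentiable at every point, and hence $C^1$. The estimate above also shows that its derivative is jointly continuous in the point and the time.

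By \eqref{eq:conj}, $W+P^\sharp dH$ also has unique integral curves and a $C^1$ flow. It spans the kernel of the closed form $\omega-ds\wedge dH$. By Stokes' theorem, its flow preserves the restrictions of this form to the level sets of $s$, and these are the symplectic forms of the leaves.
\end{proof}

\subsubsection*{Extending the correction}
The function $H$ is only continuous transversally to the leaves. To extend it we need cutoff functions which are almost constant along the leaves. Their construction is akin to the smoothing of Lyapunov functions \cite{Wil}.

\begin{lemma}\label{lem:cutoff}
Let $X_1,\dots,X_m$ be continuous vector fields on a compact convex body $R$. Let $A,B\subset R$ be compact sets which are not joined by any path in $R$ with $\dot c=\sum a_i(t)X_i(c)$, $a\in L^\infty$. Then for every $\epsilon>0$ there is a smooth $\Theta:R\to[0,1]$ with $\Theta|_A=1$, $\Theta|_B=0$ and $|X_i\Theta|\le\epsilon$.
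\end{lemma}
\begin{proof}
We may assume that $A,B$ are nonempty. Let $f_\lambda(x)$ be the infimum of $\int(|a|+\lambda|b|)\,dt$ over the paths in $R$ from $A$ to $x$ with $\dot c=\sum a_iX_i+b$. Then $f_\lambda$ is $\lambda$-Lipschitz, and $|X_if_\lambda|\le1$ almost everywhere.

We have $\min_Bf_\lambda\to\infty$ as $\lambda\to\infty$. Otherwise, parametrize almost minimizing paths on $[0,1]$ so that $|a|+\lambda|b|$ is bounded. The Arzel\`a--Ascoli theorem and weak-$*$ compactness of the $a$ then produce a forbidden path.

Fix $\lambda$ large. Compose $f_\lambda$ with a slight contraction of $R$ into its interior, and mollify. As the $X_i$ are continuous, this gives a smooth $f$ close to $f_\lambda$ with $|X_if|\le2$. Take for $\Theta$ a slowly varying function of $f$.
\end{proof}

Fix a Riemannian metric on $\cO$.

\begin{lemma}\label{lem:extend}
For every continuous $\epsilon:\cO\to(0,\infty)$, there is a continuous vector field $W'$ on $\cO$, with $|W'-W|\le\epsilon$, such that:
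\begin{enumerate}
\item on $Z$, $W'=W+P^\sharp dH$ with $H$ as in Lemma \ref{lem:stratum};
\item on $\cO\setminus Z$, $W'=W+P^\sharp dF$, where $F$ is smooth and vanishes near $\hX\setminus Z$;
\item there is a continuous $\epsilon':\cO\setminus Z\to(0,\infty)$ with the following property. If $W''$ is a continuous vector field on $\cO$ and $|W''-W'|\le\epsilon'$ off $Z$, then no integral curve of $W''$ meets both $Z$ and $\cO\setminus Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P$ has rank $2n$ on $Z$, let $\varsigma$ be its $(2n+1)$-st singular value. This function is continuous, and $Z=\{\varsigma=0\}$.

\step{Step 1: approximation in a box} Let $h$ be a regular function on $Z_T$, and let $a,\epsilon_0>0$. We claim that there is a smooth $f$ on $R$, vanishing near $\{e=0\}$ and on $\{\varsigma\ge a\}$, such that
\[\|h-f|_{Z_T}\|\le\epsilon_0,\qquad\sup_R\,(|f|+|P^\sharp df|)\lesssim\|h\|+\epsilon_0,\]
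with a constant depending only on the box.

Cover $T$ by finitely many compact sets $T_i$, with small open neighborhoods $T_i'$. We can choose these so that there are smooth functions $h_i(v)$, vanishing near $e=0$, which are as $C^1$-close as we like to $h(\cdot,t)$ for all $t\in T_i'$. Let $A_i$ be the union of the plaques with $t\in T_i$. Let $B_i$ be the union of $R\cap\{\varsigma\ge a\}$ and the plaques with $t\notin T_i'$. By Lemma \ref{lem:plaques}(2), no tangential path in $R$ joins $A_i$ to $B_i$.

Apply Lemma \ref{lem:cutoff} to $W$ and the fields $P^\sharp dx_j$, where the $x_j$ are the coordinates, to get functions $\Theta_i$. The functions $\Theta_i'=\Theta_i\prod_{l<i}(1-\Theta_l)$ have sum at most $1$ on $R$, and equal to $1$ on $Z_T$. Moreover, $W\Theta_i'$ and $P^\sharp d\Theta_i'$ are as small as we like. So $f=\sum\Theta_i'h_i(v)$ proves the claim.

\step{Step 2: summation} Apply Step 1 to $H_k$, and then to the successive remainders, which are again regular. This gives functions $f_{k,m}$, $m\ge1$, whose sum over $m$ converges to $H_k$ in the norm $\|\cdot\|$, and with
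\[|f_{k,m}|+|P^\sharp df_{k,m}|\lesssim2^{-m}\|H_k\|.\]
We may require $f_{k,m}$ to vanish on $\{\varsigma\ge a_{m-1}/2\}$, where $a_0=1$ and each $a_m<a_{m-1}/2$ is chosen after all the $f_{k,m}$.

Let $\zeta_k$ be a smooth function supported in the interior of $R_k$, equal to $1$ near $Q_k$, whose support meets $Z$ only in $Z_T$. Put
\[F_m=\sum_k\zeta_kf_{k,m},\qquad W_m=W+P^\sharp d(F_1+\dots+F_m).\]
The $W_m$ converge locally uniformly to a vector field $W'$ satisfying (1). Since $a_m\to0$, the sum $\sum F_m$ is locally finite off $Z$, which gives (2). If the $\|H_k\|$ are small enough, then $|W'-W|\le\epsilon$.

\step{Step 3: the choice of $a_m$} Let $K_m$ be an exhaustion of $\cO$ by compact sets. The integral curves of $W_m$ are tangential, so they do not join $Z$ to its complement. By compactness, we can choose $a_m$ so small that the following holds: no integral curve of $W_m$ of duration at most $1$, lying in
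\[S_m:=K_m\cap\{a_m\le\varsigma\le a_{m-1}\},\]
joins the levels $\varsigma=a_m$ and $\varsigma=a_{m-1}$.

We have $W'=W_m$ on $S_m$. By compactness again, the property persists for all vector fields close enough to $W'$ on $S_m$. The $S_m$ are locally finite in $\cO\setminus Z$, so a single function $\epsilon'$ serves for all $m$. A short curve joining $Z$ to its complement would cross $S_m$ for all large $m$. This proves (3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moser}(a)]
Put $\cO_0=\cO$ and $W^{(0)}=W$. Given a concordance $(P,W^{(j)})$ on $\cO_j$, let $Z_j$ be its set of minimal rank. Lemma \ref{lem:extend} gives a vector field $W^{(j+1)}$ and a function $\epsilon_j'$. By (2), $(P,W^{(j+1)})$ is a concordance on $\cO_{j+1}:=\cO_j\setminus Z_j$. The process ends after at most $N=\dim\cO$ steps.

At each step $j\geq1$, take the tolerance $\epsilon$ smaller than $\dist(\cdot,\cO\setminus\cO_j)$ and than all $\epsilon'_i/N$ with $i<j$. Then each correction extends continuously by zero, and we end with a continuous vector field $W^\infty$ on $\cO$. It equals $W^{(j+1)}$ on $Z_j$, and $\partial_s$ on $\hX$.

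By (3), each integral curve of $W^\infty$ stays in one $Z_j$. There $P$ has constant rank, so the curve is tangential and stays in one leaf. By Lemma \ref{lem:stratum}, it is determined by its initial point. So $W^\infty$ has a continuous flow.

The time-one flow is defined near $X\times\{0\}$, and gives a homeomorphism between neighborhoods of $X$ which is the identity on $X$. By Lemma \ref{lem:stratum}, this map and its inverse send leaves to leaves by $C^1$ symplectomorphisms.
\end{proof}

\section{The normal form theorem}\label{sec:normal}

\begin{theorem1}[Detailed version]
Let $\pi$ be a Poisson structure of class $C^\mu$, with $\mu$ Osgood. Let $X$ be a transversal and $(\psi,\ts)$ an admissible pair. Then $\pi(\ts)$ and $\pi$ are isomorphic around $X$ in the sense of part (a). If $\pi$ is of class $C^{k,\nu}$ with $k+\nu\ge1$, they are isomorphic in the sense of part (b).
\end{theorem1}

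Together with Lemma \ref{lem:adm}, this proves parts (a) and (b) as stated in the Introduction.

\begin{proof}
Let $\cO\subset E\times\R$ be the open set of the $(e,s)$ such that $(\psi\circ\kappa_s,\ts-\kappa_s^*\ts)$ is defined and nondegenerate at $e$. It contains $X\times[0,1]$. Call the induced bivectors $\pi_s$. Then
\[\pi_0=\pi(\ts),\qquad\pi_1=\psi^*\pi.\]
On $\cO\times\R_\tau$, put $\kappa(e,s,\tau)=se$ and $\pr(e,s,\tau)=e$, and consider
\[f:=\psi\circ\kappa,\qquad B:=\pr^*\ts-\kappa^*\ts+ds\wedge d\tau.\]

This pair is nondegenerate. Indeed, suppose that $(v+a\partial_s+b\partial_\tau,\xi)$ lies in the kernel of $A$, with $v\in TE$. The $d\tau$-component gives $a=0$. Nondegeneracy on the level set of $s$ then gives $v=0$ and $\xi=0$. Finally, the $ds$-component gives $b=0$.

By Lemma \ref{lem:pull}, $\Pi:=\pi(f,B)$ is Poisson and as regular as $\pi$. It is independent of $\tau$. The same computation shows that $\Pi^\sharp ds=-\partial_\tau$, and that $\Pi(\eta,\eta')=\pi_s(\eta,\eta')$ for $\eta,\eta'\in T^*E$. Hence
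\[\Pi=P+\partial_\tau\wedge W,\qquad P=(\pi_s)_s,\quad W=\Pi^\sharp d\tau,\quad W(s)=1.\]

It remains to check condition (2) for a concordance. The image of $\pi_s^\sharp$ is the preimage of $\im\pi^\sharp$ under $d(\psi\circ\kappa_s)$, and this is transverse to $X$. Along $\hX$ we have $f_*\partial_s=0$ and $\iota_{\partial_s}B=d\tau$. So $W=\partial_s$ there, whatever the value of $\pi$. Now $W$ is a smooth function of the point $y$ and of $\pi_{f(y)}$. Hadamard's lemma, applied to this function, gives $W=\partial_s+\sum e_lV^l$ with $V^l\in C^\mu$.

The Moser Lemma, followed by $\psi$, gives the required isomorphisms.
\end{proof}

Since admissible pairs and models depend only on $\pi|_X$, we also obtain a Poisson version of the relative Darboux theorem.

\begin{corollary}
If two Poisson structures of an Osgood class $C^\mu$ agree along a transversal $X$, they are isomorphic around $X$ in the sense of Theorem 1(a). If both are of class $C^{k,\nu}$ with $k+\nu\ge1$, they are isomorphic in the sense of Theorem 1(b).
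\end{corollary}

We now prove part (c). For a function $a(y,z)$ of class $C^\mu$, consider near the origin of $\R^3$ the bivector
\[\pi_a=\partial_x\wedge Y,\qquad Y=\partial_y+a(y,z)\,\partial_z.\]
It is Poisson, as one sees by mollifying $a$. The $z$-axis $X$ is a Poisson transversal with $\pi_X=0$. So the leaves of any local model are the fibres of $E=\R^2\times X$.

\begin{example}[The Osgood condition is necessary]
Let $\mu$ be a modulus which is not Osgood, and take $a=-\operatorname{sign}(z)\mu(|z|)$. This function is of class $C^\mu$, because $\mu$ is subadditive. It is also nonincreasing, so integral curves of $Y$ are unique in forward time. The curve starting at $(0,0,c)$ reaches $z=0$ at the time $\int_0^{|c|}dt/\mu(t)$, and remains there. This time tends to $0$ with $c$.

Suppose that a homeomorphism $\Phi$ from a product $D\times(-\epsilon,\epsilon)$, with $D$ an open disc, onto an open set $U$ is the identity on $X$. Suppose also that it immerses each $D\times\{c\}$ as a $C^1$ surface $S_c$ tangent to $\im\pi_a^\sharp$. Then $S_c$ is closed in $U$ and tangent to $Y$. By Peano's theorem on $S_c$ and forward uniqueness, $S_c$ contains the forward integral curve of $(0,0,c)$ for as long as the curve stays in $U$. Hence, for a fixed small $y_0>0$, all $S_c$ with $c$ small contain the point $(0,y_0,0)$. This contradicts the injectivity of $\Phi$.
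\end{example}

\begin{example}[No regularity is gained]
Let $k+\nu\ge1$, and let $C^{k',\nu'}$ be a strictly smaller class, so that $k'\ge1$. Choose a compactly supported $q\in C^{k,\nu}(\R)$ whose germ at $0$ is not $C^{k',\nu'}$. For small $y$, the map $h_y(z)=z+yq(z)$ is invertible, and $a(y,z):=q(h_y^{-1}(z))$ is of class $C^{k,\nu}$. The curves $y\mapsto(0,y,h_y(z))$ are integral curves of $Y$.

Suppose that a $C^{k',\nu'}$ diffeomorphism takes $\pi_a$ to its model near the origin. The coordinate on $X$ pulls back to a $C^{k',\nu'}$ function $f$ with $df\ne0$ and $\partial_xf=Yf=0$. So $\partial_zf\neq0$, and
\[f(0,y,h_y(z))=f(0,0,z).\]
By the implicit function theorem, $h_y$ is $C^{k',\nu'}$ near $0$ for small $y$. Then so is $q$, a contradiction.
\end{example}

\section{Application: Equivariant Weinstein splitting without loss of derivatives}

\begin{proof}[Proof of Theorem 2]
We proceed in two steps.

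\step{Step 1: an invariant admissible pair} By Bochner's theorem, we may assume that $M$ is a neighborhood of $x=0$ in a representation of $G$. The subspace $S=\im\pi_0^\sharp$ is invariant, and carries the invariant symplectic form $\omega_0$ with $\pi_0^\sharp\iota_n\omega_0=n$ for $n\in S$. Let $X$ be an invariant ball in an invariant complement of $S$. Put
\[E=S\times X,\qquad\psi(n,y)=n+y,\qquad\ts=\pr_S^*\omega_0.\]
Lemma \ref{lem:linear} applies at the origin. So, after shrinking $X$, it is a Poisson transversal and $(\psi,\ts)$ is admissible. The local model is the product
\[(S,\omega_0^{-1})\times(X,\pi_X).\]
Here $\pi_X$ is as regular as $\pi$ and vanishes at the origin, and $G$ acts linearly on both factors.

\step{Step 2: the isomorphism} The vector field $W$ in the proof of Theorem 1 is determined by $\pi$, $\psi$ and $\ts$, so it is $G$-invariant. If $\pi\in C^{k,\nu}$, its time-one flow gives an equivariant $C^{k,\nu}$ Poisson isomorphism from the product to $M$, near the origin. Linear Darboux coordinates on $S$ and linear coordinates on $X$ then give the stated formula. In the Osgood case, apply the detailed version of Theorem 1 to the same admissible pair.
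\end{proof}

\end{document}
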